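\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gd}{\mathfrak{d}}
\newcommand{\gl}{\mathfrak{l}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\uA}{\underline{A}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\Ybar}{\overline{Y}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\Nm}{\mathrm{N}}
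\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Ta}{\mathrm{Ta}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\mult}{\mathrm{m}}
\newcommand{\et}{\mathrm{et}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Weight one lifting without analytic continuation]{Weight one modularity lifting without analytic continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F80, 11F33, 11F41; Secondary 11G18, 14G35.}

\begin{abstract}
We give a short proof of Kassaei's modularity lifting theorem in parallel weight one. Starting from the usual $p$-adic companion forms, we replace analytic continuation and gluing by an algebraic observation: in weight one, the Hecke operators at $p$ increase the order of poles along the non-ordinary locus.
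\end{abstract}

\maketitle

\section{Introduction}

The theorem of Buzzard and Taylor \cite{BT} recognizes certain $p$-adic representations of $\Gal(\overline{\QQ}/\QQ)$, unramified at $p$, as those of modular forms of weight one. Its proof has two halves. The arithmetic half attaches a $p$-adic eigenform to each eigenvalue of Frobenius at $p$. The geometric half shows that these companion forms are classical, by continuing them analytically and gluing.

Kassaei \cite{Kas} extended the theorem to totally real fields in which $p$ is unramified. The arithmetic half was already available, and the work lies in the geometric half. It uses the stratification and canonical subgroups of \cite{GoK}, calculations with Breuil--Kisin modules, a connectedness theorem, one gluing for each prime above $p$, and a rigid analytic extension theorem. Pilloni's independent approach \cite{Pil} and the more general results of \cite{KST,PS,Sas2} also rest on analytic continuation. Over $\QQ$ there are proofs of other kinds, by patching coherent cohomology \cite{CG,Cal} and by locally analytic vectors in completed cohomology \cite{Pan}. The Hilbert version of the latter method in \cite{Jia} concerns regular weights.

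In this article we keep the arithmetic half, quoted as Theorem \ref{thm:companions}, and replace the geometric half by a count of poles modulo $p^n$. No rigid geometry is used, and we never need to know that the companion forms overconverge. The geometric inputs are the standard facts listed in \S\ref{sec:notation} and the trace map of coherent duality.

The idea is easiest to see for $L=\QQ$. A $p$-adic form of weight one is a compatible system of sections of $\omega$ modulo $p^n$ over the ordinary locus. On such forms the Hecke operator of level prime to $p$ is $T_p=U+F$, where $F=\langle p\rangle V$ is given by Frobenius. It is special to weight one that no power of $p$ multiplies $F$. Since $T_p$ preserves regular sections, it acts on polar parts at the supersingular points. Modulo $p$, the operator $F$ turns a pole of order $m\geq 1$ into one of order $pm+1$, while $U$ produces a pole of smaller order. So $T_p-c$ is injective on polar parts modulo $p$ for every constant $c$, and hence also modulo $p^n$. An eigenvector of $T_p$ therefore has no poles: it is classical. Finally, a linear combination of the two companion forms is an eigenvector of $T_p$.

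For general $L$ the Hecke correspondence at a prime $\gp\mid p$ need not be finite over the Hilbert modular variety, because its special fibre can have components lying over the non-ordinary locus. These components account for much of the difficulty of analytic continuation. We shall only use that they are reduced. This implies that they contribute at most a simple pole, which cannot cancel a pole of order $pm+1$.

We obtain \cite[Theorem 1.1]{Kas} with its original hypotheses.

\begin{thm}[Kassaei]\label{thm:main}
Let $L$ be a totally real field and $p$ an odd prime unramified in $L$. Let $\cO$ be the ring of integers of a finite extension of $\QQ_p$, with maximal ideal $\gm$. Suppose that a continuous representation $\rho\colon\Gal(\overline{\QQ}/L)\to\GL_2(\cO)$ has the following properties.
\begin{itemize}
\item It ramifies at only finitely many primes.
\item Its restriction to a decomposition group at each $\gp\mid p$ is a sum of two unramified characters which are distinct modulo $\gm$.
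\item It is congruent modulo $\gm$ to $\rho_g$, where $g$ is a Hilbert eigenform of parallel weight $2$ and $\rho_g$ is potentially ordinary and potentially Barsotti--Tate at each $\gp\mid p$.
\item Its reduction modulo $\gm$ is absolutely irreducible on $\Gal(\overline{\QQ}/L(\zeta_p))$.
\end{itemize}
Then $\rho\cong\rho_f$ for a Hilbert eigenform $f$ of weight $(1,\dots,1)$ and level $\Gamma_{00}(N)$, with $N$ prime to $p$.
\end{thm}

The new ingredient is the following criterion, whose terms are defined in \S\ref{sec:forms}. Here $W$ is the ring of Witt vectors of a large enough finite field.

\begin{thm}\label{thm:criterion}
Let $p$ be a prime unramified in $L$, and let $N\geq4$ be prime to $p$. Let $M$ be a finitely generated $W$-module of $p$-adic Hilbert modular forms of parallel weight one and level $\Gamma_{00}(N)$. If $T_\gp M\subset M$ for all $\gp\mid p$, then every element of $M$ is a classical form of level $\Gamma_{00}(N)$.
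\end{thm}

Several earlier ideas enter the proof. The closest argument is the mod $p$ companion forms theorem of Gee and Kassaei \cite{GeK}, which generalizes that of Gross \cite{Gro}. They show that a form in characteristic $p$ has no poles by considering the divisor of its Frobenius pullback. Schaeffer \cite{Sch} used Hecke stability of a finite-dimensional space to exclude poles on modular curves. He works with $T_\ell$ for $\ell\neq p$, which in characteristic $p$ does not exclude supersingular poles. The opposite effects of $U$ and Frobenius on pole orders are basic to higher Hida theory \cite{BP}. The integral trace map of \S\ref{sec:trace} is known \cite{ERX,FP,Dia}, and we include a short proof of the case we need. The linear combination in \S\ref{sec:main} is that of \cite{BT,Kas}. What we add is the use of $T_\gp$ on polar parts modulo $p^n$, which carries the count of poles from characteristic $p$ to characteristic zero. We do not treat the ramified situations of \cite{Pil,KST,PS,Sas2}.

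\section{Geometry of Hilbert Modular Varieties}

\subsection{Notation and standard facts}\label{sec:notation}
Let $L$ be totally real of degree $d\geq1$, with different $\gd$. Let $p$ be unramified in $L$, let $\bS$ be the set of primes above $p$, and let $N\geq4$ be prime to $p$. Let $W$ be the ring of Witt vectors of a finite field into which all the fields $\cO_L/\gp$, $\gp\in\bS$, embed. The set $\BB$ of embeddings $\cO_L\to W$ is the disjoint union of the sets $\BB_\gp$ of those inducing $\gp$, and $\Nm\gp=p^{|\BB_\gp|}$. For a $W$-scheme $V$ we write $V_n=V\otimes W/p^n$ and $\overline V=V_1$.

Fix representatives $\ga$, prime to $p$, of the strict ideal classes of $L$. Let $X=\coprod X_\ga$ be the Hilbert modular scheme over $W$ of level $\Gamma_{00}(N)$. A point $\uA$ of $X_\ga$ is an abelian scheme $A$ of dimension $d$ with an action of $\cO_L$, a polarization $\lambda\colon A\otimes\ga\cong A^\vee$, and an $\cO_L$-linear embedding $\mu_N\otimes\gd^{-1}\to A$. We also regard $\lambda$ as a prime-to-$p$ quasi-isogeny $A\to A^\vee$. Each $X_\ga$ is smooth and quasi-projective, with geometrically irreducible fibres of dimension $d$, and $X$ has a smooth toroidal compactification $\tX$ \cite{Rap,DP}. The Hodge bundle is a sum of line bundles $\omega_\beta$, $\beta\in\BB$. We write $\omega=\bigotimes_\beta\omega_\beta$ for its determinant, which extends to $\tX$.

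Fix $\gp\in\bS$. Let $Y=Y(\gp)$ classify pairs $(\uA,H)$, where $H\subset A[\gp]$ is a finite flat isotropic $\cO_L$-subgroup of rank $\Nm\gp$, and let $\pr\colon A\to A/H$ be the projection. For each representative $\ga$, choose a totally positive $\varpi\in L$ such that $\varpi^{-1}\gp\ga$ is again a representative. Then $\varpi$ is a uniformizer at $\gp$ and a unit at the other primes above $p$. We give $A/H$ the induced level structure and the polarization $\lambda'$ with $\pr^\vee\circ\lambda'\circ\pr=\varpi\lambda$. This defines proper morphisms
\[
\pi_1,\pi_2\colon Y\to X,\qquad \pi_1(\uA,H)=\uA,\quad\pi_2(\uA,H)=\uA/H,
\]
and a map $\pr^*\colon\pi_2^*\omega\to\pi_1^*\omega$. We use the following facts.

\begin{enumerate}
\item[(G1)] (Kodaira--Spencer; \cite{Rap,Katz}.) Let $\nabla$ be the Gauss--Manin connection on $H^1_{\mathrm{dR}}(A/X)$, and $\langle\ ,\ \rangle$ the alternating pairing defined by $\lambda$. If $e_\beta$ is a local generator of $\omega_\beta$ for each $\beta$, then the forms $\langle e_\beta,\nabla e_\beta\rangle$ are a local basis of $\Omega^1_{X/W}$.

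\item[(G2)] (Hasse invariants; \cite{GO}.) On $\Xbar$, the determinant of Verschiebung on the invariant differentials of $A[\gp^\infty]$ has a reduced divisor $Z_\gp$. The non-ordinary locus is $Z=\bigcup_{\gp\in\bS}Z_\gp$, and it is closed in $\tX$.

\item[(G3)] (\cite{Pap,Sta}.) The scheme $Y$ is a flat local complete intersection of relative dimension $d$ over $W$, and $\Ybar$ is reduced.

\item[(G4)] (The ordinary locus.) Put $X^\ord=X-Z$. Its inverse image $Y^\ord$ is the same under $\pi_1$ and $\pi_2$. Both maps $Y^\ord\to X^\ord$ are finite and flat, and \'etale in characteristic zero. We have $Y^\ord_n=Y_n^\mult\sqcup Y_n^\et$, according as $H$ is multiplicative or \'etale, and $\pi_1\colon Y_n^\mult\to X_n^\ord$ is an isomorphism.
\end{enumerate}

\subsection{The partial Frobenius}
Over $\Xbar$, let $H_0$ be the kernel of Frobenius on $A[\gp]$. Define $\phi\colon\Xbar\to\Xbar$ by $\phi(\uA)=\pi_2(\uA,H_0)$. Let $\gamma$ be the automorphism of $X$ sending $\uA$ to $\uA/A[\gp]=\uA\otimes\gp^{-1}$, polarized by applying the rule of \S\ref{sec:notation} twice. Put $\psi=\gamma^{-1}\phi$.

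\begin{lem}\label{lem:frobenius}
The maps $\phi$ and $\psi$ are homeomorphisms of $\Xbar$, and $\phi^*Z_\gp=\psi^*Z_\gp=pZ_\gp$. Moreover,
\[
\pi_2=\phi\circ\pi_1\ \text{ on }\Ybar^\mult,\qquad \pi_1=\psi\circ\pi_2\ \text{ on }\Ybar^\et,
\]
and these identities persist on the respective closures in $\Ybar$.
\end{lem}

\begin{proof}
The composite, in any order, of the maps $\phi$ for all the primes in $\bS$ sends $A$ to $A^{(p)}$. Up to an automorphism changing the polarization and level structure, it is the relative Frobenius of $\Xbar$, which is a homeomorphism. Hence so are $\phi$ and $\psi$. The $\gp$-divisible group of $\phi(\uA)$ is $A[\gp^\infty]^{(p)}$, so $\phi^*Z_\gp=pZ_\gp$. The automorphism $\gamma$ does not change the $\gp$-divisible group, so it preserves $Z_\gp$.

If $H$ is multiplicative then $H=H_0$. If $H$ is \'etale then $A[\gp]/H$ is the kernel of Frobenius on $(A/H)[\gp]$, so $\phi\pi_2=\gamma\pi_1$. The identities pass to the closures because $\Xbar$ is separated.
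\end{proof}

In particular, $\phi$ and $\psi$ permute the generic points of $\Xbar$, and they permute those of $Z_\gp$.

\section{$p$-adic Hilbert Modular Forms}\label{sec:forms}

The modules of \emph{classical} and of \emph{$p$-adic} forms of parallel weight one and level $\Gamma_{00}(N)$ are, respectively,
\[
\cM=H^0(\tX,\omega),\qquad \cP=\varprojlim_n H^0(\tX_n-Z,\omega).
\]
As $\tX$ is proper, the theorem on formal functions gives
\begin{equation}\label{eq:formal}
\cM=\varprojlim_n H^0(\tX_n,\omega)\subset\cP.
\end{equation}

\subsection{The trace map}\label{sec:trace}
We need a trace on sections modulo $p^n$ which may not lift to characteristic zero, over points where $\pi_1$ may not be finite.

\begin{prop}\label{prop:trace}
Over $X^\ord$, the map $\tr_{\pi_1}\circ\,\pr^*\colon\pi_{1*}\pi_2^*\omega\to\omega$ is divisible by $\Nm\gp$. For every $n$, the reduction of the quotient modulo $p^n$ extends to an $\cO_{X_n}$-linear map
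\[
\tau_n\colon\pi_{1*}\bigl(\pi_2^*\omega|_{Y_n}\bigr)\to\omega|_{X_n}
\]
defined on all of $X_n$.
\end{prop}

\begin{proof}
Let $K_X$ and $K_Y$ be the dualizing sheaves over $W$. They are line bundles, equal to $\Omega^d$ on the smooth loci. On the smooth locus of $Y$, the tensor product of $\pr^*$ with pullback of $d$-forms is a map
\[
\theta\colon\pi_2^*\omega\otimes\pi_1^*K_X\to\pi_1^*\omega\otimes K_Y.
\]
We claim that $\theta/\Nm\gp$ is regular on $Y$. By (G3), $Y$ is Cohen--Macaulay and smooth at all points of codimension at most one, hence normal. So it suffices to check the claim at a generic point $y$ of $\Ybar$, where $\cO_{Y,y}$ is a discrete valuation ring with uniformizer $p$.

Choose generators $e_\beta$ and $e'_\beta$ of $\omega_\beta$ at $\pi_1(y)$ and $\pi_2(y)$. Put $\kappa_\beta=\langle e_\beta,\nabla e_\beta\rangle$ and $\kappa'_\beta=\langle e'_\beta,\nabla e'_\beta\rangle$, and write $\pr^*e'_\beta=x_\beta e_\beta$ with $x_\beta\in\cO_{Y,y}$. On de Rham cohomology, $\pr^*$ commutes with $\nabla$ and multiplies the pairing on the $\beta$-component by $\beta(\varpi)$. Since $\langle e_\beta,e_\beta\rangle=0$, we get
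\[
x_\beta^2\,\pi_1^*\kappa_\beta=\beta(\varpi)\,\pi_2^*\kappa'_\beta
\]
in the free module $\Omega^1_{Y/W,y}$. If $\beta\in\BB_\gp$, the right side is divisible by $p$. Then $p$ divides $x_\beta$ or $\pi_1^*\kappa_\beta$, and so it divides $x_\beta\pi_1^*\kappa_\beta$. By (G1), $\theta$ is given in our bases by $\bigwedge_{\beta\in\BB}x_\beta\pi_1^*\kappa_\beta$. It is therefore divisible by $p^{|\BB_\gp|}=\Nm\gp$, as claimed.

Combine $\theta/\Nm\gp$ with the projection formula and the trace map $R\pi_{1*}K_Y\to K_X$ of the proper morphism $\pi_1$ \cite{Har}. Cancelling $K_X$, we obtain
\[
\tau\colon R\pi_{1*}\pi_2^*\omega\to\omega .
\]
Over $X^\ord$ this is a map of vector bundles. There $\Nm\gp\cdot\tau=\tr_{\pi_1}\circ\,\pr^*$, because this holds in characteristic zero, where $\pi_1$ is finite \'etale. Now apply $-\otimes^{\mathbf L}_WW/p^n$. As $X$ and $Y$ are flat over $W$, the result is a map $R\pi_{1*}(\pi_2^*\omega|_{Y_n})\to\omega|_{X_n}$. We take $\tau_n$ to be the induced map in degree zero.
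\end{proof}

\subsection{The $T_\gp$ operators}
Let $\cR_n$ be the module of rational sections of $\omega$ on $X_n$, that is, the product of its stalks at the generic points. It contains $H^0(\tX_n-Z,\omega)$. By (G4), the points of $\Ybar$ lying over generic points of $\Xbar$ are the same for $\pi_1$ and $\pi_2$. So the following definition makes sense.

\begin{dfn}
For $s\in\cR_n$, put $T_\gp s=\tau_n(\pi_2^*s)\in\cR_n$. We write
\[
T_\gp=U_\gp+F_\gp,
\]
where $U_\gp$ is the contribution of $Y_n^\et$ and $F_\gp$ that of $Y_n^\mult$.
\end{dfn}

These operators are $W$-linear, commute with reduction, and preserve sections over $X_n^\ord$. They also preserve regularity at the cusps, by the Koecher principle if $d>1$ and by evaluation on Tate curves if $d=1$. Hence they act on $\cP$. On $\cM$, the operator $T_\gp$ is the usual Hecke operator.

\subsection{$q$-expansions}
Suppose that $\cO$ contains $W$. Let $\cS\subset\cP\otimes_W\cO$ consist of the cusp forms which are unchanged when $\lambda$ is multiplied by a totally positive unit. The values of $f\in\cS$ do not depend on the polarization. Thus $f$ can be evaluated on the Tate object $\Ta_\ga=(\GG_m\otimes\gd^{-1})/q^{\ga^{-1}}$ for any fractional ideal $\ga$. With the canonical level structure and differential, we have
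\[
f(\Ta_\ga)=\sum_{\xi\in\ga^{-1},\ \xi\gg0}c(\xi\ga,f)\,q^\xi ,
\]
where the coefficient depends only on the integral ideal $\xi\ga$. These coefficients determine $f$, since each $\Xbar_\ga$ is geometrically irreducible. We put $c(\gn,f)=0$ if $\gn$ is not integral.

For $\gn$ prime to $N$, the diamond operator is $\langle\gn\rangle f(\uA)=(\Nm\gn)^{-1}\pr^*f(\uA/A[\gn])$. These operators define an action on $\cS$ of the strict ray class group modulo $N$. As for classical forms,
\begin{equation}\label{eq:qexp}
c(\gn,U_\gp f)=c(\gn\gp,f),\qquad c(\gn,F_\gp f)=c(\gn\gp^{-1},\langle\gp\rangle f).
\end{equation}
Indeed, the quotients of $\Ta_\ga$ by the \'etale subgroups $H$ are the $\Nm\gp$ conjugates of $\Ta_{\gp\ga}$, and averaging over them retains exactly the terms $q^\xi$ with $\xi\in\ga^{-1}$. The quotient by the multiplicative subgroup is $\Ta_{\gp^{-1}\ga}\otimes\gp^{-1}$, so that $F_\gp f(\Ta_\ga)=\langle\gp\rangle f(\Ta_{\gp^{-1}\ga})$.

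\section{Growth of poles}

\subsection{The order of a pole}\label{sec:order}
Fix $\gp\in\bS$. Choose an affine open $V\subset X$ containing the generic points of $\Xbar$ and of $Z_\gp$, small enough that $Z_\gp\cap V$ is a principal divisor on $\overline V$. Let $t\in\cO_X(V)$ lift an equation for this divisor.

\begin{dfn}
For $s\in\cR_n$, let $\delta(s)=\delta_\gp(s)$ be the least integer $m\geq0$ such that $t^ms$ is regular at every generic point of $Z_\gp$.
\end{dfn}

Such an $m$ exists, since inverting $t$ in the local ring of $X_n$ at such a point gives its total ring of fractions. We record three properties.

\begin{enumerate}
\item[(P1)] We have $\delta(s+s')\leq\max(\delta(s),\delta(s'))$, with equality if $\delta(s)\neq\delta(s')$.
\item[(P2)] The map $u\mapsto p^nu$ identifies $\cR_1$ with the kernel of $\cR_{n+1}\to\cR_n$, and $\delta(p^nu)=\delta(u)$.
\item[(P3)] A section $s\in H^0(\tX_n-Z,\omega)$ with $\delta_\gp(s)=0$ for all $\gp\in\bS$ extends to $\tX_n$.
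\end{enumerate}
The first is clear. The second holds because $X$ is flat over $W$ and a local section on $X_n$ which vanishes generically is zero. For the third, $s$ is regular outside a closed subset of codimension at least two in the Cohen--Macaulay scheme $\tX_n$.

\subsection{Sections without poles}
The next lemma deals with the non-ordinary components of $\Ybar$.

\begin{lem}\label{lem:simple}
Let $n\geq0$, and let $s\in\cR_{n+1}$ satisfy $\delta(s)=0$. If $n\geq1$, assume that $s$ modulo $p^n$ extends to a section $s_0\in H^0(X_n,\omega)$. Then $\delta(T_\gp s)\leq1$.
\end{lem}

\begin{proof}
Let $z$ be a generic point of $Z_\gp$, and put $C=Y\times_{\pi_1,X}\Spec\cO_{X,z}$. We will extend $\pi_1^*t\cdot\pi_2^*s$ from the ordinary points of $C_{n+1}$ to a section $\sigma$ of $\pi_2^*\omega$ on all of $C_{n+1}$. This suffices, since $\tau_{n+1}(\sigma)$ is then regular at $z$ and generically equal to $t\,T_\gp s$.

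Let $C'\subset\overline C$ be the open set of points $y$ such that $s$ is regular at $\pi_2(y)$. Let $C''\subset\overline C$ be the open set of points not in the closure of $\Ybar^\ord$. These two sets cover $\overline C$. Indeed, for $y\in\overline C$ the point $\pi_1(y)$ is either $z$ or a generic point of $\Xbar$. If $y\notin C''$, Lemma \ref{lem:frobenius} shows that $\pi_2(y)$ is a generic point of $Z_\gp$ or of $\Xbar$, and $s$ is regular there.

On $C'$ we set $\sigma=\pi_1^*t\cdot\pi_2^*s$. Every point of $C''$ lies over $z$, so $\pi_1^*t$ vanishes at every point of $C''$. Since $\Ybar$ is reduced, $\pi_1^*t$ is zero modulo $p$ on $C''$. If $n=0$, we set $\sigma=0$ on $C''$. If $n\geq1$, then by flatness $\pi_1^*t\equiv pv\pmod{p^{n+1}}$ on $C''$, for a unique function $v$ modulo $p^n$. The section $v\,\pi_2^*s_0$ is defined modulo $p^n$, so
\[
\sigma=p\cdot(v\,\pi_2^*s_0)
\]
is defined modulo $p^{n+1}$ on $C''$. The two definitions agree on $C'\cap C''$, because $s\equiv s_0\pmod{p^n}$.
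\end{proof}

\subsection{Sections with poles}

\begin{lem}\label{lem:growth}
If $u\in\cR_1$ and $\delta(u)=m\geq1$, then $\delta(T_\gp u)=pm+1$.
\end{lem}

\begin{proof}
We first compute $F_\gp$. The quasi-isogeny $\pr'=\varpi\cdot\pr^{-1}\colon A/H\to A$ is integral at $p$. It induces $(\pr')^*\colon\pi_1^*\omega\to\pi_2^*\omega$, with $\pr^*\circ(\pr')^*=\Nm\varpi$. On the formal scheme $\varinjlim Y_n^\mult$, which is flat over $W$, the map $\pi_1$ is an isomorphism onto its image. The contribution of this component to $\tau$ is therefore
\[
\pr^*/\Nm\gp=\epsilon\cdot((\pr')^*)^{-1},
\]
where $\epsilon=\Nm\varpi/\Nm\gp$ is a locally constant unit.

For $H=H_0$, the map $\pr'$ is a unit multiple of Verschiebung on the $\gp$-divisible group, and an isomorphism at the other primes above $p$. So $(\pr')^*$ gives a map $h\colon\omega\to\phi^*\omega$ on $\Xbar$ with divisor $Z_\gp$, and $F_\gp w=\epsilon\,h^{-1}(\phi^*w)$ for all $w\in\cR_1$. By (G2) and Lemma \ref{lem:frobenius},
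\[
\ord_z(F_\gp w)=p\cdot\ord_{\phi(z)}(w)-1
\]
at each generic point $z$ of $Z_\gp$. Since $\phi$ permutes these points,
\[
\delta(F_\gp u)=pm+1.
\]

If $\delta(w)=0$, the same formula gives $\delta(F_\gp w)\leq1$, and Lemma \ref{lem:simple} with $n=0$ gives $\delta(T_\gp w)\leq1$. Hence $\delta(U_\gp w)\leq1$. We apply this to $w=(\psi^*t)^mu$, which has $\delta(w)=0$ because $\psi^*t$ vanishes along $Z_\gp$. On $\Ybar^\et$ we have $\pi_2^*\psi^*t=\pi_1^*t$, so $U_\gp w=t^m\,U_\gp u$. Therefore
\[
\delta(U_\gp u)\leq m+1<pm+1,
\]
and the lemma follows from (P1).
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}
By \eqref{eq:formal}, it is enough to show that for all $n\geq0$ the reduction modulo $p^n$ of every element of $M$ extends to $\tX_n$. There is nothing to prove for $n=0$. Assume the statement for $n$, and let $M'$ be the image of $M$ in $\cR_{n+1}$. This is a finite set, stable under every $T_\gp$. By (P3), we must show for each $\gp\in\bS$ that $\delta=\delta_\gp$ vanishes on $M'$.

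Choose $f\in M'$ with $m=\delta(f)$ maximal, and suppose that $m\geq1$. The reduction of $f$ modulo $p^n$ is regular on $X_n$. Lift it to a section $s$ over the affine scheme $V_{n+1}$ of \S\ref{sec:order}. Then $\delta(s)=0$, and by (P1) and (P2),
\[
f=s+p^nu,\qquad u\in\cR_1,\quad\delta(u)=m.
\]
Lemma \ref{lem:simple} gives $\delta(T_\gp s)\leq1$, and Lemma \ref{lem:growth} gives $\delta(p^nT_\gp u)=pm+1$. Hence $\delta(T_\gp f)=pm+1>m$. As $T_\gp f\in M'$, this contradicts the choice of $f$. \qed

\begin{rmk}
Stopping the induction at $n=r$ gives a criterion for torsion forms. A finite submodule of $H^0(\tX_r-Z,\omega)$ which is stable under all the $T_\gp$ lies in $H^0(\tX_r,\omega)$.
\end{rmk}

\section{The Main Result}\label{sec:main}

\subsection{Companion forms}
Let $\rho$ be as in Theorem \ref{thm:main}. For $\gp\in\bS$, let $a_\gp,b_\gp\in\cO^\times$ be the eigenvalues of $\rho(\Frob_\gp)$, where $\Frob$ denotes arithmetic Frobenius. By hypothesis $a_\gp-b_\gp$ is a unit. We quote the following result.

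\begin{thm}\label{thm:companions}
After enlarging $\cO$, there are an integer $N\geq4$, prime to $p$ and divisible by the primes where $\rho$ ramifies, and Hecke eigenforms $f_S\in\cS$ of level $\Gamma_{00}(N)$, one for each subset $S\subset\bS$, with the following properties.
\begin{enumerate}
\item For $\gl\nmid Np$, the eigenvalues of $T_\gl$ and $\langle\gl\rangle$ on $f_S$ are $\tr\rho(\Frob_\gl)$ and $\det\rho(\Frob_\gl)$.
\item We have $c(\cO_L,f_S)=1$. For $\gn$ prime to $p$, the Hecke eigenvalue $c(\gn)=c(\gn,f_S)$ is independent of $S$.
\item We have $U_\gp f_S=a_\gp f_S$ for $\gp\in S$, and $U_\gp f_S=b_\gp f_S$ for $\gp\in\bS-S$.
\end{enumerate}
\end{thm}

This is the arithmetic half of the method of \cite{BT}, and it is also the starting point of Kassaei's proof. It comes from Gee's work on companion forms \cite{Gee} and the Taylor--Wiles--Kisin method for Hida families. For each $S$, these place $\rho$, with the corresponding choice of unramified quotients at $p$, in a Hida family, and $f_S$ is the specialization of that family in weight one. The construction is written out by Sasaki \cite{Sas1}. It does not require $p$ to split when $p$ is odd; see \cite[\S6.1]{Kas} and \cite{KST}. The references give overconvergent forms, of which we keep only the restrictions to the ordinary locus. The theorem makes no assertion of classicality.

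\subsection{Proof of Theorem \ref{thm:main}}
Put
\[
f=\sum_{S\subset\bS}\Bigl(\prod_{\gp\in S}\frac{a_\gp}{a_\gp-b_\gp}\prod_{\gp\in\bS-S}\frac{b_\gp}{b_\gp-a_\gp}\Bigr)f_S\ \in\cS .
\]
For $\gn$ prime to $p$ and integers $r_\gp\geq0$, Theorem \ref{thm:companions} and \eqref{eq:qexp} give
\[
c\Bigl(\gn\prod_{\gp\in\bS}\gp^{r_\gp},f\Bigr)=c(\gn)\prod_{\gp\in\bS}c_\gp(r_\gp),
\qquad c_\gp(r)=\frac{a_\gp^{r+1}-b_\gp^{r+1}}{a_\gp-b_\gp}.
\]
In particular $c(\cO_L,f)=1$. So $f$ is a nonzero eigenvector of the Hecke operators away from $p$, with the same eigenvalues as the $f_S$.

Every strict ray class modulo $N$ contains a prime $\gl\nmid Np$. The diamond operators therefore act on $f$ through a ray class character $\chi$, with $\chi(\gl)=\det\rho(\Frob_\gl)$ for all $\gl\nmid Np$. By the Chebotarev density theorem, $\det\rho$ is the Galois character attached to $\chi$. Hence $\langle\gp\rangle f=a_\gp b_\gp f$ for $\gp\in\bS$. Now $c_\gp(-1)=0$, and
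\[
c_\gp(r+1)+a_\gp b_\gp\,c_\gp(r-1)=(a_\gp+b_\gp)\,c_\gp(r)\qquad(r\geq0).
\]
By \eqref{eq:qexp}, this says that
\[
T_\gp f=(a_\gp+b_\gp)f\qquad\text{for all }\gp\in\bS.
\]

Write $f\in\cP\otimes_W\cO$ in terms of a $W$-basis of $\cO$. Its coordinates span a finitely generated submodule of $\cP$ which is stable under every $T_\gp$. By Theorem \ref{thm:criterion}, $f$ is a classical eigenform of weight $(1,\dots,1)$ and level $\Gamma_{00}(N)$. Its Galois representation $\rho_f$ \cite{RT} has the same trace as $\rho$ at $\Frob_\gl$ for almost all $\gl$. Since $\rho$ is absolutely irreducible, $\rho\cong\rho_f$. \qed

\end{document}
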